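\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tabularx,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\W}{\mathcal W}
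\newcommand{\Ncal}{\mathcal N}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ell}{\mathbf{Ell}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Integral Chow rings of $\oM_{1,n}$ in every characteristic]{Integral Chow rings of $\oM_{1,n\leq 10}$ in every characteristic, and torsion for $n\geq 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow ring of $\oM_{1,n}$ for $n\leq10$ over an arbitrary field. In characteristics $2$ and $3$, where the stack is wild, it is a proper quotient of the ring in characteristic zero, and we find all the extra relations. For every $n$ we determine, in characteristic zero, the torsion of order prime to $6$ in the tautological subring. It first appears for $n=11$, and every prime $\ell\geq5$ occurs.
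\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The intersection theory of moduli of curves goes back to Mumford \cite{Mum}, who worked with rational coefficients. The \emph{integral} Chow ring \cite{EG} also records the automorphisms of the curves, so it can change in the characteristics where these automorphisms change. In genus zero there are none, and Keel's presentation \cite{Keel} is the same over every field. In genus one, Battistella and Di Lorenzo computed $A^*(\oM_{1,n})$ for $n=3,4$ by wall-crossing \cite{BDL1}, and then for $n\leq6$ by patching \cite{BDL2}. Both papers exclude characteristics $2$ and $3$, where $\oM_{1,n}$ is wild and the cuspidal curves to be excised have extra infinitesimal automorphisms.

Here we remove the hypothesis on the characteristic, for all $n\leq10$. This is the whole range in which the Chow ring is finitely generated over $\CC$, because $\oM_{1,11}$ carries a holomorphic $11$-form (see \cite{CL}). Let $\lambda$ be the Hodge class. Let $\nu_{A|B}$ be the class of the closure of the locus of two rational curves, marked by $A$ and $B$, that meet in two nodes.

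\begin{maintheorem}[$\approx$ Theorem \ref{thm:relations} and Corollary \ref{cor:main}]\label{thm:A}
Let $n\leq10$ and let $k$ be any field, of characteristic $p\geq0$. The integral Chow ring of $\oM_{1,n,k}$ is generated by $\lambda$ and the classes of boundary strata, and
\[
A^*(\oM_{1,n,k})=\begin{cases}
A^*(\oM_{1,n,\QQ})&\text{if }p\neq2,3,\\
A^*(\oM_{1,n,\QQ})/(8\lambda^2)&\text{if }p=3,\\
A^*(\oM_{1,n,\QQ})/(3\lambda^2,\ \lambda\nu_{A|B}\text{ for all }A|B)&\text{if }p=2.
\end{cases}
\]
In each case the ideal of relations is given explicitly by intersection numbers and finitely many congruences.
\end{maintheorem}

The two wild characteristics behave differently. In characteristic $3$ all the $3$-torsion disappears. In characteristic $2$ some $2$-torsion survives as soon as $n\geq4$; see Table \ref{tab:torsion}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
&$p\neq2,3$&$p=3$&$p=2$\\ \hline
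order of $\lambda^2$&$24$&$8$&$3$\\
exponent of the torsion subgroup&$24$&$8$&$6$
\end{tabular}
\medskip
\caption{Torsion in $A^*(\oM_{1,n,k})$ for $4\leq n\leq10$.}
\label{tab:torsion}
\end{table}

For larger $n$ one might hope that a similar description applies to the subring $R^*(\oM_{1,n})$ generated by $\lambda$ and the boundary strata. It does not: torsion appears at primes that divide the order of no automorphism group.

\begin{maintheorem}[$\approx$ Theorem \ref{thm:torsion}]\label{thm:B}
In characteristic zero, the torsion subgroup of $R^*(\oM_{1,n})[\frac16]$ is given by a closed formula for every $n$, and over $\CC$ it vanishes in integral cohomology. For a prime $\ell\geq5$, the ring $R^*(\oM_{1,n})$ has $\ell$-torsion if and only if $n\geq2\ell+1$. Every finite abelian group embeds in $R^*(\oM_{1,n})$ for $n$ large.
\end{maintheorem}

The first example is a class of order $5$ in $A^6(\oM_{1,11})$. For $n\geq11$ we do not determine the $2$- and $3$-primary torsion, and we do not treat positive characteristic.

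\subsection{Specialising integral Chow rings}
The first ingredient is Hassett's stack $\W_n$ of genus one curves with $n$ light markings. The stack $\oM_{1,n}$ is obtained from it by ordinary blow-ups over $\ZZ$, so we may work on $\W_n$. For $n\leq10$ its Chow ring over any field is a quotient of its Chow ring over $\QQ$.

The second ingredient is a wall-crossing, in characteristic zero only, from $\W_n$ to one of Smyth's compactifications that has no stabilisers. It shows that a torsion class is determined by a function on the partitions of the markings into at most four blocks. It also shows that this function satisfies a system of orthogonality relations.

The third ingredient is to regard these functions as polynomials on $\FF_3^{n-1}$ and on $(\FF_2^2)^{n-1}$. The orthogonality relations then become degree bounds, and this settles characteristic $3$. In characteristic $2$, an excess intersection along the tacnodal locus shows that a class which specialises to zero satisfies a further degree bound. Invariant theory for $\SL_2(\FF_2)$ gives the converse. At no point do we need the Chow groups of the cuspidal locus in characteristic $2$ or $3$.

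Theorem \ref{thm:B} comes from the fibre of $\W_n\to\oM_{1,1}$ over the nodal cubic. The torsion in its Chow groups is computed by the logarithm of the monodromy, and we show that it survives in $\W_n$ up to a bounded factor.

\subsection{Relation to other work}
Away from characteristics $2$ and $3$, the ring $A^*(\oM_{1,n})$ was computed in \cite{EG} for $n=1$, in \cite{DLPV,Inc} for $n=2$, in \cite{Bis3,BDL1} for $n=3$, in \cite{BDL1} for $n=4$, and in \cite{BDL2} for $n=5,6$. By Theorem \ref{thm:A}, these presentations become correct in characteristics $2$ and $3$ once the displayed relations are added. Bishop \cite{Bis} treated the interior $\Mcal_{1,n}$ for $n\leq10$. The rational theory is due to Belorousski \cite{Bel}, Getzler \cite{Get} and Petersen \cite{Pet}; see also \cite{CL}.

Our use of plane cubics in \S\ref{sec:generators} follows the idea of \cite{Bel}. The two stratifications in \S\ref{sec:wall} are light versions of those in \cite{BDL2}, and they rest on the work of Smyth \cite{Smyth} and of Lekili and Polishchuk \cite{LP}. The argument with the diagonal is that of \cite{ES,Tot}. The toric computation in \S\ref{sec:cusp} is an integral relative of the tropical Clemens--Schmid sequence \cite{AP}. The relations on the interior used in \S\ref{sec:end torsion} are those of Tavakol \cite{Tav}.

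\subsection{Conventions}
Chow groups of quotient stacks are those of \cite{EG}, with integer coefficients. We write $[n]=\{1,\dots,n\}$, and $s$ always denotes the number of blocks of a partition $S$. A class $\alpha$ on a smooth proper Deligne--Mumford stack is \emph{numerically trivial} if $\deg(\alpha\beta)=0$ for all $\beta$.

For a smooth quotient stack $\mathcal X$ over $\ZZ$ and a field $k$, we denote by $\spe\colon A^*(\mathcal X_\QQ)\to A^*(\mathcal X_k)$ specialisation to the prime field of $k$ followed by base change \cite[\S20.3]{Ful}. This ring homomorphism commutes with pullbacks and preserves degrees.

\begin{table}[ht]
\caption{Table of notations.}
\begin{tabularx}{\textwidth}{@{}p{0.2\textwidth}X@{}}
\toprule
$\W_n$ & stack of nodal genus one curves with $n$ light markings\\
$\W_S,\ D_S,\ D_{hi}$ & diagonal of a partition $S$, its class, and the class of $\{p_h=p_i\}$\\
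$\Ncal_S$ & open subset of $\W_S$ where different blocks mark different points\\
$\Hcal,\ \lambda$ & Hodge line bundle and its first Chern class\\
$\nu_\sigma$ & class of the cycles of rational curves marked by a necklace $\sigma$\\
$\tau_I$ & class in $\oM_{1,n}$ of the divisor of rational tails marked by $I$\\
$e_s,\ e_s(k)$ & $24,24,12,4$ for $s=1,2,3,4$, and their parts invertible in $k$\\
$\ev_S$ & evaluation map to $\ZZ/e_s$ (Definition \ref{def:ev})\\
$d_{hi}(S)$ & $1$ if $h$ and $i$ lie in the same block of $S$, and $0$ otherwise\\
\bottomrule
\end{tabularx}
\end{table}

\section{Light markings and blow-ups}
In this section we work over an arbitrary field. We introduce $\W_n$ in \S\ref{sec:light}, compare it with $\oM_{1,n}$ in \S\ref{sec:blowup}, and find generators for its Chow ring in \S\ref{sec:generators}.

\subsection{Hassett's compactification and tautological classes}\label{sec:light}
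Let $\W_n$ be the stack of weighted stable curves of genus one with weights $(\frac1n,\dots,\frac1n)$. It is a smooth and proper Deligne--Mumford stack over $\ZZ$ \cite{Has}. It parametrises smooth curves and cycles of rational curves with $n$ smooth markings, which may coincide, and at least one of which lies on each component. We have $\W_1=\oM_{1,1}$, and the forgetful maps $\W_n\to\W_{n-1}$ preserve $\Hcal$.

For a partition $S$ of $[n]$, let $\W_S\simeq\W_s$ be the locus where the markings of each block coincide. It is a section of a forgetful map, so restriction to $\W_S$ is surjective on Chow rings. The cotangent line at every marking is $\Hcal$, hence
\begin{equation}\label{eq:diagonals}
D_{hi}(D_{hi}+\lambda)=0,\qquad D_{hi}(D_{hl}-D_{il})=0.
\end{equation}
The class $D_S=[\W_S]$ is a product of $n-s$ of the $D_{hi}$.

A \emph{necklace} $\sigma$ is a partition of $[n]$ into $r\geq1$ blocks, cyclically ordered up to reversal. Let $\nu_\sigma\in A^r(\W_n)$ be the class of the closure of the locus of $r$-cycles marked according to $\sigma$. The diagonals are transverse to these loci, since the markings avoid the nodes. Thus $\nu_\sigma$ restricts on $\W_S$ to the class of the induced necklace if $S$ refines $\sigma$, and to zero otherwise.

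Let $R^*(\W_n)$ be the subring generated by $\lambda$, the $D_{hi}$ and the $\nu_\sigma$. The map $\spe$ preserves these generators, and $R^*(\W_n)\to R^*(\W_S)$ is surjective.

\begin{lemma}\label{lem:vanishing}
Over every field, $\nu_{[n]}=12\lambda$ and $24\lambda^2=2\lambda\nu_\sigma=0$. In characteristic $3$ we have $8\lambda^2=0$. In characteristic $2$ we have $3\lambda^2=\lambda\nu_\sigma=0$.
\end{lemma}
\begin{proof}
Let $U\subset\Aaff^5$ be the space of Weierstrass equations of smooth or nodal cubics. The stack $\W_1$ is the quotient of $U$ by an extension of $\Gm$ by a split unipotent group, so $A^*(\W_1)=A^*_{\Gm}(U)$. The discriminant gives $\nu_{[n]}=12\lambda$.

Two functions of weights $a$ and $b$ with no common zero on $U$ give $ab\lambda^2=0$. In Tate's notation, such pairs are $(c_4,c_6)$ in characteristic $\neq2,3$, $(b_2,b_4)$ in characteristic $3$, and $(a_1,a_3)$ in characteristic $2$.

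On the locus of singular curves, $c_6/c_4$ trivialises $\Hcal^{\otimes2}$. In characteristic $2$ the coefficient $a_1$ is a section of $\Hcal$ with $a_1^4=c_4$, so it trivialises $\Hcal$ on that locus.
\end{proof}

\subsection{Integral Chow rings and the blow-up formula}\label{sec:blowup}
The reduction morphism $\oM_{1,n}\to\W_n$ is the iterated blow-up of the loci $\W_I=\{p_h=p_i\text{ for all }h,i\in I\}$, in order of decreasing $|I|$ \cite[\S4]{Has}. In other words, it is the Fulton--MacPherson construction \cite{FM} along the smooth locus of the curve.

Call a family $\mathcal T$ of subsets $I\subseteq[n]$ with $|I|\geq2$ a \emph{nest} if any two members are disjoint or comparable. The \emph{children} of $I\in\mathcal T$ are the maximal proper subsets of $I$ among the members of $\mathcal T$ and the singletons; let $r_I$ be their number. A monomial $\tau^\mu=\prod_{I\in\mathcal T}\tau_I^{\mu_I}$ is \emph{standard} if $\mathcal T$ is a nest and $1\leq\mu_I\leq r_I-2$ for all $I\in\mathcal T$. Let $S(\mu)$ be the partition whose non-singleton blocks are the maximal members of $\mathcal T$.

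Li's formula \cite[Theorems 3.1 and 3.2]{Li} reads
\begin{equation}\label{eq:Li}
A^*(\oM_{1,n})=\bigoplus_{\tau^\mu\text{ standard}}A^*(\W_{S(\mu)})\cdot\tau^\mu,
\end{equation}
where a class on $\W_{S(\mu)}$ is lifted to $\W_n$ before it is multiplied by $\tau^\mu$. The formula is stated there for varieties. Its proof only iterates the ordinary blow-up formula, so it applies to smooth quotient stacks over any field.

\begin{proposition}\label{prop:FM}
For every $n$, the ring $A^*(\oM_{1,n})$ is the quotient of $A^*(\W_n)[\tau_I:|I|\geq2]$ by the relations
\begin{enumerate}
\item $\tau_I\tau_J=0$, unless $I$ and $J$ are disjoint or comparable;
\item $\tau_I\alpha=0$, whenever $\alpha$ restricts to zero on $\W_I$;
\item $D_{hi}=\sum_{I\ni h,i}\tau_I$.
\end{enumerate}
The decomposition \eqref{eq:Li} also holds with $R^*$ in place of $A^*$.
\end{proposition}
\begin{proof}
The relations hold. By (2) and \eqref{eq:Li}, it suffices to show that standard monomials span the quotient over $A^*(\W_n)$.

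Take a monomial supported on a nest, with $\mu_I\geq r_I-1$ for some $I$. Let $I_1,\dots,I_r$ be the children of $I$, and pick $i_a\in I_a$. Then (1) and (3) imply
\[
\prod_{|I_a|\geq2}\tau_{I_a}\cdot\prod_{a=2}^r\Big(D_{i_1i_a}-\sum_{J\supseteq I}\tau_J\Big)=0.
\]
Indeed, the $a$-th bracket is the sum of the $\tau_J$ with $i_1,i_a\in J$ and $J\not\supseteq I$. In a term not killed by (1), these sets $J$ form a chain. The largest contains every $i_a$, hence every $I_a$, hence $I$, which is absurd.

This identity rewrites our monomial in terms of monomials with smaller $\sum_J\mu_J(n+1-|J|)$, so the process terminates. The coefficients are polynomials in the $D_{hi}$. Since the class of a boundary stratum is a product of $\tau$-classes and at most one $\nu_\sigma$, the last assertion follows too.
\end{proof}

\subsection{Generators}\label{sec:generators}
\begin{proposition}\label{prop:generators}
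For $n\leq10$ and every field $k$ we have $A^*(\W_{n,k})=R^*(\W_{n,k})$. In particular, $\spe$ is surjective.
\end{proposition}
\begin{proof}
By induction on $n$ and the projection formula, classes supported on a diagonal lie in $R^*$. The complement of the diagonals is the union of $\Mcal_{1,n}$ and one stratum for each necklace. It suffices to show that the Chow ring of each of these is generated by $\lambda$.

The stratum of a necklace with $r\geq3$ blocks is open in a torus. For $r\leq2$, orient the cycle, and put the nodes at $0,\infty$ and one marking at $1$ on each component. Reversing the orientation inverts the coordinates $x_i$ of the other markings, so it sends $z_i=1/(1-x_i)$ to $1-z_i$. The stratum is therefore open in an affine bundle over $B(\ZZ/2)$. In characteristic $\neq2$, the ring $A^*(B(\ZZ/2))$ is generated by the sign character, which is $\Hcal$. In characteristic $2$ it is $\ZZ$, because $\Aaff^1/(\ZZ/2)\simeq\Aaff^1$ is an affine bundle over $B(\ZZ/2)$.

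For $\Mcal_{1,1}$ we use the Weierstrass form. Now let $r=n-1\geq1$, and let $Z_r\subset\PP^9\times(\PP^2)^r$ parametrise smooth cubics with $r$ distinct points. Then $[Z_r/\GL_3]$ is the stack of tuples $(E,p_1,\dots,p_r,L)$ with $\deg L=3$. The map $\Mcal_{1,n}\to[Z_r/\GL_3]$ given by $L=\OO(2p_1+p_n)$ is an open immersion followed by a $\Gm$-torsor, so pullback along it is surjective.

The points impose independent conditions on cubics whenever $H^1(L^{\otimes3}(-p_1-\dots-p_r))=0$. This fails only for $r=9$, along the divisor $Z'$ where that line bundle is trivial. Off $Z'$, the scheme $Z_r$ is open in a projective subbundle of $\PP^9\times U$, with $U\subseteq(\PP^2)^r$ open and invariant. Forgetting $p_9$ identifies $Z'$ with an open subset of $Z_8$. Hence $A^*_{\GL_3}(Z_r)$ is generated by the Chern classes of $\pi_*L$, the hyperplane classes of the factors, and $[Z']$.

On $\Mcal_{1,n}$ every $p_i^*\OO(p_h)$ is a power of $\Hcal$. Therefore $\pi_*L$ is filtered by powers of $\Hcal$, and each $p_i^*L$ is such a power. So is the pullback of $\OO_{\PP^9}(1)$, by adjunction. So is the pullback of $\OO(Z')=(\det R\pi_*L^{\otimes3}(-p_1-\dots-p_9))^{-1}$.
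\end{proof}

\section{The Chow ring in characteristic zero}
In this section $n\leq10$, and the base field is $\QQ$ unless we say otherwise. We show that a class on $\W_n$ is determined by its intersection numbers and by its restrictions to the loci with at most four distinct markings.

\subsection{Evaluation maps}
Let $\tM_{1,s}$ be the stack of reduced connected curves of genus one with trivial dualising sheaf and $s$ distinct smooth markings that meet every component. By \cite{LP} (see also \cite[\S3]{BDL2}), for $s=1,2,3,4$ it is $[\Aaff^{s+1}/\Gm]$ with weights
\[(4,6),\qquad(2,3,4),\qquad(1,2,2,3),\qquad(1,1,1,2,2).\]
The Hodge bundle is the character of weight one. The origin is the curve with an elliptic $s$-fold point and one marking on each branch. Thus $A^*(\tM_{1,s})=\ZZ[\lambda]$, and the origin has class $e_s\lambda^{s+1}$, where
\[e_1=e_2=24,\qquad e_3=12,\qquad e_4=4.\]
The locus $\Ncal_s\subset\W_s$ of distinct markings is open in $\tM_{1,s}$, so $A^*(\Ncal_s)$ is generated by $\lambda$. For a field $k$, let $e_s(k)$ be the largest divisor of $e_s$ that is invertible in $k$.

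\begin{lemma}\label{lem:order}
Let $k$ be any field and $s\leq4$. If $a\lambda^j=0$ in $A^j(\Ncal_{s,k})$, then $e_s(k)$ divides $a$.
\end{lemma}
\begin{proof}
We may take $k$ algebraically closed. In characteristic $\neq3$, the curve $y^2+y=x^3$ with the three fixed points of $x\mapsto\zeta_3x$ gives a map $B\mu_3\to\Ncal_3$.

In characteristic $\neq2$, consider the families $y^2=x(x^2+ux+v)$ over $\Pcal(2,4)$ and $y^2=x(x-u)(x-v)$ over $\Pcal(2,2)$. Mark the first at $\infty$ and $(0,0)$, and the second at $\infty$ and the three points with $y=0$. Where a marking meets a node, the total space has an $A_1$-singularity. Blowing it up moves the markings concerned to distinct smooth points of the new component. We get maps $\Pcal(2,4)\to\Ncal_2$ and $\Pcal(2,2)\to\Ncal_4$.

The Chow rings of the three sources are $\ZZ[\lambda]/(3\lambda)$, $\ZZ[\lambda]/(8\lambda^2)$ and $\ZZ[\lambda]/(4\lambda^2)$. We conclude by composing with the forgetful maps $\Ncal_{s+1}\to\Ncal_s$.
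\end{proof}

\begin{definition}\label{def:ev}
Let $S$ be a partition of $[n]$ with $s\leq4$, and let $\alpha\in A^j(\W_{n,\QQ})$. Write $\alpha|_{\Ncal_S}=a\lambda^j$, and set $\ev_S(\alpha)=a\bmod e_s$.
\end{definition}

By Lemma \ref{lem:order} this defines a ring homomorphism $\ev_S\colon A^*(\W_{n,\QQ})\to\ZZ/e_s$. It satisfies
\begin{equation}\label{eq:ev}
\ev_S(\lambda)=1,\qquad\ev_S(D_{hi})=-d_{hi}(S).
\end{equation}

\subsection{An alternative compactification}\label{sec:wall}
Let $\Gcal$ be the stack of reduced connected genus one curves with trivial dualising sheaf and at worst elliptic $4$-fold points, with $n$ smooth markings that may coincide and that meet every component. These singularities are local complete intersections, so $\Gcal$ is a smooth quotient stack. It contains $\W_n$ as an open substack.

Let $X\subset\Gcal$ be the open locus with at least five distinct markings. For $n\geq5$ it is Smyth's stack of $(4,\mathcal A)$-stable curves with $\mathcal A=(\frac1n,\dots,\frac1n)$, and so it is proper \cite[Main Result]{Smyth}. It has no stabilisers: a non-trivial automorphism of one of our curves that fixes a smooth point on every component fixes at most four smooth points.

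The complements of both open sets are stratified by the partitions $S$ with $s\leq4$.
\begin{enumerate}
\item The complement of $X$ is the union of the loci $\Ucal_S\simeq\tM_{1,s}$ where the markings coincide exactly according to $S$. The normal bundle of $\Ucal_S$ has top Chern class $(-\lambda)^{n-s}$.
\item The complement of $\W_n$ is the union of the loci $\Ell_S$ of elliptic $s$-fold points whose branches carry the blocks of $S$. The smooth locus of each branch is $\Aaff^1$, so $\Ell_S\simeq[\Aaff^{n-s}/\Gm]$, with $\Gm$ acting by scaling. It has codimension $s+1$ and Chow ring $\ZZ[\lambda]$.
\end{enumerate}

\begin{lemma}\label{lem:free}
A numerically trivial class on $X$ is zero, and a numerically trivial class on $\W_n$ is torsion. The group $A^*(\Gcal)$ is torsion-free.
\end{lemma}
\begin{proof}
The space $X$ is the union of an open subset of $\W_n$ and of the loci $X\cap\Ell_S$, which are open in projective spaces. By Proposition \ref{prop:generators}, $A_*(X)\to A_*(X_K)$ is onto for every field $K\supseteq\QQ$. Noetherian induction on $Y$ then shows that $A_*(X)\otimes A_*(Y)\to A_*(X\times Y)$ is onto for every algebraic space $Y$ of finite type.

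In particular the diagonal of $X$ can be written $\sum_i\beta_i\times\beta_i'$. Then $\alpha=\sum_i\deg(\alpha\beta_i)\beta'_i$ for every $\alpha$, which proves the first claim. The same argument applies to $\W_n$ with rational coefficients, taking for $Y$ a scheme that is finite and surjective over $\W_n$.

Now add the strata $\Ucal_S$ to $X$ one at a time, in order of decreasing $s$. By induction, a torsion class at a given stage is the pushforward of some $\beta\in A^*(\Ucal_S)=\ZZ[\lambda]$. Its restriction $(-\lambda)^{n-s}\beta$ to $\Ucal_S$ is torsion, so $\beta=0$.
\end{proof}

\subsection{End of the computation}
\begin{theorem}\label{thm:char0}
A class $\alpha\in A^j(\W_{n,\QQ})$ vanishes if and only if it is numerically trivial and $\ev_S(\alpha)=0$ for all $S$ with $s\leq4$. In particular, the torsion subgroup is killed by $24$.
\end{theorem}
\begin{proof}
For a homogeneous class $\beta$ on $\Gcal$, let $\beta(S)\in\ZZ$ be the coefficient of its restriction to $\Ucal_S$. It can be read off at the origin of $\Ucal_S$, and it reduces to $\ev_S(\beta|_{\W_n})$ modulo $e_s$.

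Let $\epsilon_S$ be the class of the closure of $\Ell_S$. Markings on different components stay on different components under specialisation. Hence $\epsilon_{S'}(S)=0$ unless $S$ refines $S'$. Near $\Ucal_S$, keeping one marking from each block defines a smooth map to $\tM_{1,s}$. It is the identity on $\Ucal_S$, and $\Ell_S$ is a connected component of the preimage of the origin. Thus $\epsilon_S(S)=e_s$.

Suppose that $\alpha$ satisfies the two conditions, and lift it to $\beta\in A^j(\Gcal)$. By Lemma \ref{lem:free} the class $\alpha$ is torsion, so for some $M\geq1$ we have
\[M\beta=\sum_{s<j}a_S\lambda^{j-s-1}\epsilon_S.\]
Choose $S$ with $a_S\neq0$ and $s$ minimal. Then $M\beta(S)=a_Se_s$. Since $e_s$ divides $\beta(S)$, we have $a_S=Mb$ for an integer $b$. Replacing the lift $\beta$ by $\beta-b\lambda^{j-s-1}\epsilon_S$ removes one term from the sum. In the end $M\beta=0$, so $\beta=0$ by Lemma \ref{lem:free}.
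\end{proof}

The next formula is the source of the orthogonality relations.

\begin{proposition}\label{prop:degree}
For every $\alpha\in A^n(\W_{n,\QQ})$ we have
\begin{equation}\label{eq:degree}
\deg\alpha\equiv\sum_{S:\,s\leq4}(-1)^{n-s}\,\frac{\ev_S(\alpha)}{e_s}\pmod\ZZ.
\end{equation}
\end{proposition}
\begin{proof}
For $n\geq5$, Lemma \ref{lem:free} shows that $A_0(X)$ is generated by any rational point, for example by an $n$-cycle of rational curves. By the first stratification, $A^n(\W_n)$ is spanned by this point, if $n\geq5$, and by the classes $\lambda^rD_P$, where $P$ has $r\leq4$ blocks.

The point has degree one and meets no diagonal, so it satisfies \eqref{eq:degree}. The degree of $\lambda^rD_P$ is $\frac1{24}$ for $r=1$ and zero otherwise. By \eqref{eq:ev}, only the coarsenings of $P$ contribute to the right-hand side. For $r=1,2,3,4$ it equals
\[
\tfrac1{24},\qquad\tfrac1{24}-\tfrac1{24}=0,\qquad\tfrac1{12}-\tfrac3{24}+\tfrac1{24}=0,\qquad\tfrac14-\tfrac6{12}+\tfrac7{24}-\tfrac1{24}=0.\qedhere
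\]
\end{proof}

\begin{corollary}\label{cor:ev nu}
Let $\sigma$ have at least two blocks. Then $\ev_S(\nu_\sigma)=e_s/2$ if $\sigma=A|B$ and each of $A$ and $B$ is a union of at most two blocks of $S$. Otherwise $\ev_S(\nu_\sigma)=0$.
\end{corollary}
\begin{proof}
After restricting to $\W_S$, we may assume that $n=s$ and that $S$ is discrete. Let $\sigma$ have $r$ blocks. We argue by induction on $n$ and apply \eqref{eq:degree} to $\lambda^{n-r}\nu_\sigma$. Its degree is $\frac12$ if $n=r=2$, and an integer otherwise.

For $r\geq3$ we get zero at every step. For $\sigma=1|2$, $1|23$, $12|34$ and $1|234$, the value $a=\ev_S(\nu_\sigma)$ satisfies, respectively,
\[
\tfrac a{24}\equiv\tfrac12,\qquad\tfrac a{12}-\tfrac12\equiv0,\qquad\tfrac a4-\tfrac22+\tfrac12\equiv0,\qquad\tfrac a4-\tfrac32+\tfrac12\equiv0.
\]
Hence $a=12,6,2,0$.
\end{proof}

\begin{example}
On $\W_3$, the torsion class $12\lambda^2(\lambda+D_{12}+D_{13}-D_{23})$ evaluates to $12$ on the discrete partition, and to $0$ or $24$ on the others. It therefore vanishes. Its pullback is the cubic relation on $\oM_{1,3}$ found in \cite{BDL1}.
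\end{example}

We will also need a form of Getzler's relation. On $\W_4$ set
\[G=D_{12|34}+D_{13|24}+D_{14|23}-D_{1|234}-D_{2|134}-D_{3|124}-D_{4|123}.\]

\begin{lemma}\label{lem:Getzler}
The class $\lambda G$ is torsion, and $\nu_{12|34}-2G$ is divisible by $\lambda$.
\end{lemma}
\begin{proof}
For $n=4$ the space $X$ is empty, so $A^*(\W_4)$ is spanned by the classes $\lambda^aD_P$. Let $P$ have two blocks. Then $\deg(\lambda D_{hi}D_P)$ is $\frac1{24}$ if $P$ separates $h$ from $i$, and zero otherwise. So $\lambda\sum a_PD_P$ is numerically trivial exactly when
\[a_{13|24}+a_{14|23}+a_{1|234}+a_{2|134}=0\]
and its five permutations hold. The solutions are the multiples of $G$.

Since $\lambda\nu_{12|34}$ is torsion, it follows that $\nu_{12|34}\equiv aG$ modulo $\lambda$ for some integer $a$. By \eqref{eq:diagonals}, $\deg(D_PD_{P'})$ is $0$ for $P=P'$ and $-\frac1{24}$ otherwise, so $\deg G^2=\frac14$. Also $\deg(\nu_{12|34}G)=\deg(\nu_{12|34}D_{12|34})=\frac12$. Hence $a=2$.
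\end{proof}

\section{The Chow ring in odd characteristic}
We keep $n\leq10$. Specialisation preserves degrees and commutes with restriction to $\Ncal_S$. By Lemma \ref{lem:order}, for a homogeneous class $\alpha$ and any field $k$,
\begin{equation}\label{eq:necessary}
\spe(\alpha)=0\ \Longrightarrow\ \alpha\text{ is numerically trivial and }e_s(k)\mid\ev_S(\alpha)\text{ for all }S.
\end{equation}
By Theorem \ref{thm:char0}, the map $\spe$ is therefore bijective in characteristic $\neq2,3$. In characteristic $p=2,3$ its kernel is $p$-primary torsion.

We will use the duality of Reed--Muller codes. Give the functions $\FF_p^m\to\FF_p$ the pairing $\sum_cf(c)g(c)$. Then
\begin{equation}\label{eq:RM}
\{\deg\leq r\}^\perp=\{\deg\leq(p-1)m-1-r\}.
\end{equation}
Indeed, a polynomial of degree less than $(p-1)m$ sums to zero, and the two spaces have complementary dimensions.

\begin{proposition}\label{prop:char3}
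The $3$-torsion of $A^*(\W_{n,\QQ})$ is the ideal $(8\lambda^2)$. It is the kernel of $\spe$ in characteristic $3$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:vanishing}, it suffices to show that a $3$-torsion class $\alpha\in A^j(\W_{n,\QQ})$ lies in $(8\lambda^2)$.

The fibres of a vector $c\in\FF_3^n$ with $c_n=0$ form a partition $S$ with $s\leq3$. So $f(c)=\ev_S(\alpha)\bmod3$ is an even function on $\FF_3^{n-1}$. A partition with $s=1,2,3,4$ blocks comes from $1,2,2,0$ vectors, and these numbers are congruent to $(-1)^{s-1}24/e_s$ modulo $3$. For $\beta\in A^{n-j}(\W_n)$ we have $\deg(\alpha\beta)=0$. Hence \eqref{eq:degree} shows that $f$ is orthogonal to every product of at most $n-j$ of the functions
\[d_{hi}=1-(c_h-c_i)^2.\]

These products span the even polynomials of degree at most $2(n-j)$. Being even, $f$ is also orthogonal to all odd polynomials. By \eqref{eq:RM} with $r=2(n-j)+1$, we get $\deg f\leq2j-4$. So $f$ is a polynomial of degree at most $j-2$ in the $d_{hi}$, and it is the function attached to some $\beta\in A^{j-2}(\W_n)$. The $3$-torsion classes $\alpha$ and $16\lambda^2\beta$ have the same evaluations. They are equal by Theorem \ref{thm:char0}.
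\end{proof}

\section{The Chow ring in characteristic two}
A \emph{colouring} is a map $c\colon[n]\to\FF_2^2$ with $c_n=0$; we write $c_i=(x_i,y_i)$. Taking fibres identifies the orbits of $\SL_2(\FF_2)$ on colourings with the partitions $S$ that have $s\leq4$. A class $\alpha\in A^j(\W_{n,\QQ})$ thus gives an invariant function
\[\bar\alpha(c)=\ev_S(\alpha)\bmod2.\]
Every $\FF_2$-valued function of $c$ is a unique square-free polynomial in the $x_i$ and $y_i$, $i<n$. We denote by $\deg_y$ its total degree in the $y_i$.

To compute the kernel of $\spe$ we need the following ingredients:
\begin{enumerate}
\item a bound on $\deg_y\bar\alpha$ for $\alpha$ in the kernel;
\item generators for the invariant functions that satisfy such a bound;
\item the orthogonality relations of Proposition \ref{prop:degree}.
\end{enumerate}

\subsection{Excess intersection along the tacnodal locus}
\begin{proposition}\label{prop:bound}
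If $\alpha\in A^j(\W_{n,\QQ})$ specialises to zero over a field $k$ of characteristic $2$, then $\deg_y\bar\alpha\leq j-2$.
\end{proposition}
\begin{proof}
Over $\Aaff^4_\ZZ$, consider the curves in $\PP(1,1,2)$ with affine equation
\[w^2+q(u)\,w=a_3u+a_4,\qquad q(u)=u^2+a_1u+a_2.\]
They are reduced and connected, and $du/(2w+q)$ trivialises the dualising sheaf. They have two smooth points at infinity, and every component contains one of these. Let $\Gm$ act on $u,w,a_i$ with weights $1,2,i$. Then $\lambda$ generates $A^*(B\Gm)$.

Let $P$ be the $n$-fold fibre power of the smooth locus of this family. Let $P^\circ$ be the open subset where the curve is smooth or nodal. Marking the points at infinity and then forgetting them gives a morphism $[P^\circ/\Gm]\to\W_{n+2}\to\W_n$ over $\ZZ$. Extend the pullback of $\alpha$ to a class $\beta\in A^j_{\Gm}(P_\QQ)$.

For $B\subseteq[n]$, let $P_B$ be the component of $\{a_3=a_4=0\}$ where the markings in $B$ lie on $w=0$ and the others on $w=-q$. It is the complement in $\Aaff^2\times(\PP^1)^n$ of the divisors $\{q(u_i)=0\}$. Let $h_i$ be the class of $\{u_i=\infty\}$, so that $\{u_i=0\}$ has class $h_i+\lambda$. Each removed divisor is isomorphic to $\Aaff^2\times(\PP^1)^{n-1}$, restriction to it is surjective, and its class is $2(h_i+\lambda)$. Hence, over $\QQ$ and over $k$, compatibly with $\spe$,
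\[A^*_{\Gm}(P_B)/2=\FF_2[\lambda,h_1,\dots,h_n]/(h_i^2+\lambda h_i).\]
This is a free $\FF_2[\lambda]$-module on the square-free monomials $h_I$.

In characteristic $2$, the partial derivatives of the equation are $q$ and $a_1w+a_3$, and the mixed second derivative is $a_1$. A singular point is therefore a node if and only if $a_1\neq0$. It follows that $P_k\smallsetminus P_k^\circ$ is the smooth subscheme $Z=\{a_1=a_3=0\}$. By hypothesis, $\spe(\beta)$ is the pushforward of a class $\zeta$ on $Z$.

The intersection $Z\cap P_B$ is the divisor $\{a_1=0\}$ of $P_B$, which has class $\lambda$. The excess bundle is the character of $a_3$. So $\spe(\beta)|_{P_B}$ is the pushforward of $3\lambda\cdot\zeta|_{Z\cap P_B}$. Since $Z\cap P_B$ is open in $\Aaff^1\times(\PP^1)^n$, every class on it extends to $P_B$. Therefore $\spe(\beta)|_{P_B}$ is divisible by $\lambda^2$, and over $\QQ$ we have
\[\beta|_{P_B}\equiv\sum_{|I|\leq j-2}b_{B,I}\,\lambda^{j-|I|}h_I\pmod2.\]

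Now let $c$ be a colouring, and set $B=\{i:x_i=1\}$. Take the point of $P_{B,\QQ}$ with $q=u^2+1$, where $u_i=\infty$ if $y_i=1$ and $u_i=0$ otherwise. It is fixed by $\mu_2$, and it maps to $\Ncal_S$, where $S$ is the partition of $c$. In $A^*(B\mu_2)/2=\FF_2[\lambda]$, the class $\beta$ restricts to $\bar\alpha(c)\lambda^j$ and $h_i$ restricts to $y_i\lambda$. Hence $\bar\alpha(c)=\sum_{|I|\leq j-2}b_{B,I}\prod_{i\in I}y_i$.
\end{proof}

\subsection{Invariant functions of bounded degree}
Let $L_d$ be the $\FF_2$-span of the products of at most $d$ of the functions $d_{hi}$. By \eqref{eq:ev}, every element of $L_d$ is $\bar\beta$ for some $\beta\in A^d(\W_{n,\QQ})$.

\begin{proposition}\label{prop:FFT}
Every invariant function $f$ with $\deg_yf\leq d$ lies in $L_d$.
\end{proposition}

Let $V$ be the standard representation of the algebraic group $\SL_2$ over $\FF_2$, with basis $x,y$ of weights $-1,1$. Consider the tensors
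\[\eta=x\otimes y+y\otimes x,\qquad\gamma=x^{\otimes3}+y^{\otimes3}+(x+y)^{\otimes3}.\]

\begin{lemma}\label{lem:Lang}
Let $r\geq1$, and let $v\in V^{\otimes r}$ be fixed by the finite group $\SL_2(\FF_2)$. If all the weights of $v$ are at most $e$, then $v=\sum_{0\leq i\leq e}\varphi_i(\gamma^{\otimes i})$, where the maps $\varphi_i\colon V^{\otimes3i}\to V^{\otimes r}$ are equivariant for the algebraic group $\SL_2$.
\end{lemma}
\begin{proof}
The statement is linear, so we may extend scalars to $\overline\FF_2$. Write $S^a=\Sym^aV$, and denote Frobenius twists by a superscript $(1)$. Multiplication gives isomorphisms $V\otimes(S^b)^{(1)}\simeq S^{2b+1}$. In particular $M=V\otimes V^{(1)}\simeq S^3$ is a quotient of $V^{\otimes3}$, and $\gamma$ maps to
\[m_0=x\otimes y^{(1)}+y\otimes x^{(1)}.\]
Regard $M$ as the space of $2\times2$ matrices. The orbit map of $m_0$ is the Lang map, so it identifies $\SL_2/\SL_2(\FF_2)$ with the quadric $Q=\{\det=1\}$. Hence there is an equivariant morphism $F\colon Q\to V^{\otimes r}$ with $F(m_0)=v$.

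Filter the coordinate ring of $Q$ by degree. Its $i$-th graded piece is $S^i\otimes(S^i)^{(1)}$, the space of forms of degree $i$ on the tensors of rank one. Let $i$ be the degree of $F$, and let $F_i\neq0$ be its leading form. An element $t$ of the diagonal torus sends $m_0$ to $t\,x\otimes y^{(1)}+t^{-1}y\otimes x^{(1)}$. So, for $g\in\SL_2$, the coefficient of $t^i$ in $gtv=F(gtm_0)$ is $F_i(g(x\otimes y^{(1)}))$. This is non-zero for general $g$, because the orbit of $([x],[y^{(1)}])$ is dense in $\PP^1\times\PP^1$. Thus $v$ has a non-zero component of weight $i$, and $i\leq e$.

Let $K$ be the kernel of $(M^\vee)^{\otimes i}\to S^i\otimes(S^i)^{(1)}$. The exact sequences
\[0\to S^{a-1}\otimes S^{b-1}\to S^a\otimes S^b\to S^{a+b}\to0\]
show that $K$ is filtered by modules $S^a\otimes(S^b)^{(1)}$. Since $r\geq1$, a factor $V$ absorbs the Frobenius twist, and so $K\otimes V^{\otimes r}$ is filtered by symmetric powers. These are induced modules, so $H^1(\SL_2,K\otimes V^{\otimes r})=0$ \cite[II.4.13]{Jantzen}.

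Consequently $F_i$ lifts to an equivariant linear map $\varphi\colon M^{\otimes i}\to V^{\otimes r}$. The morphism $m\mapsto F(m)-\varphi(m^{\otimes i})$ is equivariant and has smaller degree. We conclude by induction on the degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:FFT}]
The space of functions on $\FF_2^2$ is the equivariant direct sum $\langle1\rangle\oplus V\oplus\langle\delta\rangle$, where $\delta=(1+x)(1+y)$. In the corresponding tensor basis, $\deg_y$ is the largest number of factors $y$ or $\delta$ in a term. Moreover $\delta(c_i)=d_{in}$. We may therefore assume that $f\in V^{\otimes r}$ is a multilinear function of $r\geq1$ of the colours. Its weights are at most $2d-r$.

Equivariant maps between tensor powers of $V$ are spanned by composites of permutations, contractions, and insertions of $\eta$ \cite{DCP}. By Lemma \ref{lem:Lang}, $f$ is a sum of tensors obtained from $\gamma^{\otimes i}$, with $i\leq2d-r$, by $a$ contractions and $b$ insertions, where $r=3i-2a+2b$.

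For a partition $P$, let $d_P$ be the indicator function of the colourings that are constant on its blocks. Its \emph{corank} is the number of elements minus the number of blocks, and $L_d$ is spanned by the $d_P$ of corank at most $d$. Checking values gives
\[
\eta(c_1,c_2)=1+d_{12}+d_{1n}+d_{2n},\qquad\gamma(c_1,c_2,c_3)=d_{12}+d_{13}+d_{23}+\sum_Pd_P,
\]
where $P$ runs over the seven partitions of $\{1,2,3,n\}$ into two blocks. So $\eta\in L_1$ and $\gamma\in L_2$.

Contracting the factors $h$ and $l$ means multiplying by $d_{hl}$ and summing over $c_h$ and $c_l$. Summing $d_P$ over one colour gives zero if that index is a singleton of $P$, and lowers the corank by one otherwise. Hence a contraction maps $L_t$ to $L_{t-1}$. Each of our tensors therefore lies in $L_t$ with $t=2i-a+b=(r+i)/2\leq d$.
\end{proof}

\subsection{End of the computation}
Let $J\subset A^*(\W_{n,\QQ})$ be the ideal generated by $3\lambda^2$ and the classes $\lambda\nu_{A|B}$. By Lemma \ref{lem:vanishing}, it is $2$-primary torsion and specialises to zero in characteristic $2$.

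\begin{proposition}\label{prop:char2}
Let $n\leq10$, and let $\alpha\in A^j(\W_{n,\QQ})$ be a $2$-primary torsion class with $\deg_y\bar\alpha\leq j-2$. Then $\alpha\in J$.
\end{proposition}
\begin{proof}
\emph{Step 1.} By Proposition \ref{prop:FFT} we have $\bar\alpha=\bar\beta$ for some $\beta\in A^{j-2}(\W_n)$. After subtracting $3\lambda^2\beta$, all the $\ev_S(\alpha)$ are even.

\emph{Step 2.} Apply \eqref{eq:degree} to $\alpha\beta$, for $\beta\in A^{n-j}(\W_n)$. Multiply by $24$ and reduce modulo $4$. The terms with $s=3,4$ vanish, and we are left with
\[\sum_{s\leq2}\tfrac12\ev_S(\alpha)\,\bar\beta(S)=0\quad\text{in }\FF_2.\]
The partitions with $s\leq2$ form the space $\FF_2^{n-1}$, with coordinates $d_{in}$. By \eqref{eq:RM}, the function $\frac12\ev_S(\alpha)\bmod2$ has degree at most $j-2$ on it. After subtracting $6\lambda^2$ times a polynomial in $\lambda$ and the $D_{in}$, we may assume that $4\mid\ev_S(\alpha)$ for $s\leq2$. Since $\alpha$ is $2$-primary, we now have
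\[\ev_S(\alpha)=\tfrac{e_s}2\,g(S)\quad\text{for all $S$, with }g(S)\in\FF_2.\]

\emph{Step 3.} By \eqref{eq:degree} and Proposition \ref{prop:FFT}, the functional $f\mapsto\sum_Sg(S)f(S)$ on invariant functions kills those with $\deg_yf\leq n-j$. Extend it to a functional on all functions of $c$ that kills every $f$ with $\deg_yf\leq n-j$. The extension is the pairing with some function $\phi$. By \eqref{eq:RM}, applied for each fixed value of $x$, we have $\deg_y\phi\leq j-2$. Taking for $f$ the indicator function of an orbit gives
\[g(S)=\sum_{c\in S}\phi(c).\]
By Theorem \ref{thm:char0}, it suffices to find a class of degree $j$ in $J$ with the evaluations $\frac{e_s}2g(S)$. For this we may assume, by linearity, that $\phi$ is the indicator function of
\[\{c:\ x_i=1\text{ exactly for }i\in B,\ \ y_i=0\text{ for }i\in I\},\qquad B,I\subseteq[n-1],\quad|I|\leq j-2.\]
There are three cases.
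\begin{itemize}
\item If $B=\emptyset$, then $g(S)=\prod_{i\in I}d_{in}(S)$ for $s\leq2$, and $g(S)=0$ otherwise. We take the class $12\lambda^{j-|I|}\prod_{i\in I}D_{in}$.
\item If $B\neq\emptyset$ and $B\cap I=\emptyset$, the involution $(x,y)\mapsto(x,y+x)$ acts freely on the support of $\phi$. So $g=0$.
\item Suppose that $b\in B\cap I$, and put $A=[n]\smallsetminus B$. The orbit $S$ contains a colouring with the prescribed $x$ if and only if each of $A$ and $B$ is a union of at most two blocks. In that case exactly one such colouring has $y_b=0$. By Corollary \ref{cor:ev nu}, we may take the class
\[\lambda^{j-1-|I|}\,\nu_{A|B}\prod_{i\in I\cap A}D_{in}\prod_{i\in I\cap B,\ i\neq b}D_{ib}.\]
\end{itemize}
These classes lie in $J$ because $|I|\leq j-2$.
\end{proof}

We can now describe the ideal of relations over every field. Recall that $\ev_S$ is given on the generators by \eqref{eq:ev}, by $\nu_{[n]}=12\lambda$, and by Corollary \ref{cor:ev nu}.

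\begin{theorem}\label{thm:relations}
Let $n\leq10$ and let $k$ be a field of characteristic $p\geq0$. The ring $A^*(\W_{n,k})$ is generated by $\lambda$, the $D_{hi}$ and the $\nu_\sigma$. A homogeneous polynomial $\alpha$ of degree $j$ in these classes is a relation if and only if:
\begin{enumerate}
\item $\alpha$ is numerically trivial;
\item $\ev_S(\alpha)\equiv0\pmod{e_s(k)}$ for every partition $S$ with $s\leq4$;
\item in case $p=2$, also $\deg_y\bar\alpha\leq j-2$.
\end{enumerate}
The kernel of $\spe$ is zero for $p\neq2,3$, it is $(8\lambda^2)$ for $p=3$, and it is $J$ for $p=2$.
\end{theorem}
\begin{proof}
Generation is Proposition \ref{prop:generators}. The conditions are necessary by \eqref{eq:necessary} and Proposition \ref{prop:bound}.

Suppose that they hold. By Theorem \ref{thm:char0}, the class $\alpha$ over $\QQ$ is zero if $p\neq2,3$, and is $p$-primary torsion otherwise. By Propositions \ref{prop:char3} and \ref{prop:char2} it lies in the stated ideal. That ideal specialises to zero by Lemma \ref{lem:vanishing}.
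\end{proof}

Condition (1) does not depend on $k$ and concerns only rational intersection numbers. After pullback to $\oM_{1,n}$, it says that $\alpha$ is a rational consequence of the genus zero relations and Getzler's relation \cite{Pet}.

\begin{corollary}\label{cor:main}
For $n\leq10$ and every field, Proposition \ref{prop:FM} and Theorem \ref{thm:relations} together present $A^*(\oM_{1,n})$, and Theorem \ref{thm:A} holds. In characteristic $3$ this ring has no $3$-torsion. In characteristic $2$ its $2$-primary torsion is killed by $2$, and is non-zero for $n\geq4$.
\end{corollary}
\begin{proof}
The decomposition \eqref{eq:Li} is compatible with $\spe$. On each $\W_{S(\mu)}$, the generators of the kernel are restrictions of those on $\W_n$. This gives Theorem \ref{thm:A}.

The kernel of $\spe$ is torsion, so every torsion class over $k$ lifts to a torsion class over $\QQ$. The statement in characteristic $3$ then follows from Proposition \ref{prop:char3}. If $\alpha$ is $2$-primary torsion, then $2\alpha$ satisfies the three conditions for $p=2$.

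Finally, $3\lambda G\in A^3(\W_4)$ is $2$-primary torsion by Lemma \ref{lem:Getzler}. Its function is $\gamma+d_{12}+d_{13}+d_{23}$, which has $\deg_y=2$. So it violates (3) and survives in characteristic $2$. Pullback to $\W_n$ is injective, since the forgetful map has a section.
\end{proof}

\section{The tautological ring for $n\geq11$}
In this section the characteristic is zero, $n\geq2$ is arbitrary, and $m=n-1$. Let $\iota\colon Y\to\W_n$ be the fibre of $\W_n\to\W_1$ over the split nodal cubic. The divisor of singular curves is $[Y/\varepsilon]$, where $\varepsilon$ is the involution of that cubic. Let $\W_n^\circ$ be its complement. We need the following ingredients:
\begin{enumerate}
\item the torsion of $A_*(Y)$;
\item the kernel of $\iota_*$;
\item the relations among tautological classes on $\W_n^\circ$.
\end{enumerate}

\subsection{The fibre over the nodal cubic}\label{sec:cusp}
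Pull $\W_n\to\W_1$ back to a small disc along the Tate curve $E=\CC^*/q^\ZZ$. We obtain Mumford's toric degeneration of $E^m$ \cite{MumDeg} for the triangulation of $\TT=(\mathbb R/\ZZ)^m$ by the hyperplanes $u_h=u_i$, where $u_n=0$. Indeed, a simplex $\sigma$ is a cyclically ordered partition of $[n]$. Its barycentric coordinates are the gaps between consecutive blocks, and the corresponding monomials are the smoothing parameters of the nodes.

Thus $\Gm^m$ acts on $Y$, with one orbit $O_\sigma$ of dimension $d$ for each simplex of codimension $d$. By \cite{FMSS}, the group $A_*(Y)$ is generated by the orbit closures, modulo the divisors of characters on orbits. In particular it does not depend on the field, and $\iota_*A_*(Y)\subseteq R^*(\W_n)$.

The fan is the cone over the triangulation of $\mathbb R^m\times\{1\}$. We view its lattice $\Lambda=\ZZ^m\oplus\ZZ$ as a local system on $\TT$. The vertices of $\sigma$ form a basis of a direct summand $\Lambda_\sigma$, and $H_1(O_\sigma)=\Lambda/\Lambda_\sigma$.

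Topologically $E^m=\TT\times(S^1)^m$, and the monodromy is $T(u,\theta)=(u,\theta+u)$. Let $\rho\colon E^m\to Y$ be the retraction onto the special fibre. It maps the part of $E^m$ above the open cell dual to $\sigma$ onto $O_\sigma$, collapsing a subtorus, and it satisfies $\rho_*T=\rho_*$. Write
\[H=H_*(E^m,\ZZ)=\bigoplus_{d,e}H_{d,e},\qquad H_{d,e}=H_d(\TT)\otimes\textstyle\bigwedge^e\ZZ^m.\]
As a representation of $\SL_2$ we have $H=(\ZZ\oplus V\oplus\ZZ)^{\otimes m}$, where now $V=\ZZ^2$, and $H_{d,e}$ has weight $d-e$. We have $T=\exp N$, where $N\colon H_{d+1,e-1}\to H_{d,e}$ is the lowering operator. It is injective in positive weights.

\begin{lemma}\label{lem:toric}
The cycle map $A_d(Y)\to H_{2d}(Y,\ZZ)$ is injective. Moreover:
\begin{enumerate}
\item $\rho_*$ kills the negative weights, and induces an injection $H_{d,d}/NH_{d+1,d-1}\to A_d(Y)$ with torsion-free cokernel;
\item if $\xi\in H_{2d}(E^m,\ZZ)$ has top weight $w>0$ and $\rho_*\xi$ is algebraic, then $\xi_w\in NH$.
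\end{enumerate}
\end{lemma}
\begin{proof}
Filter $Y$ by the dimension of the orbits. The homology spectral sequence has
\[E^1_{d,e}=\bigoplus_{\dim O_\sigma=d}\textstyle\bigwedge^e(\Lambda/\Lambda_\sigma).\]
This vanishes for $d<e$, and $E^2_{d,d}=A_d(Y)$.

For a smooth projective toric variety, the analogous $E^2$ is free and concentrated on the diagonal $d=e$. To see this, filter by Bia\l ynicki-Birula cells, which are unions of orbits. The complex of $\Aaff^r$ is the $r$-th tensor power of that of $\Aaff^1$, and its homology is $\ZZ$ in bidegree $(r,r)$.

The row $E^1_{\bullet,e}$ is a quotient of the chain complex $C$ of the dual cell decomposition of $\TT$ with coefficients in $\bigwedge^e\Lambda$. Filter $C$ by the images $C^a$ of $\bigwedge^a\Lambda_\sigma\otimes\bigwedge^{e-a}\Lambda$, so that $C/C^1=E^1_{\bullet,e}$. The group $\bigwedge^a\Lambda_\sigma$ has a basis indexed by the faces of $\sigma$ with $a$ vertices. So for $a\geq1$, the complex $C^a/C^{a+1}$ is a direct sum over the simplices with $a$ vertices. Each summand is the row $e-a$ of the smooth projective toric variety given by the star of that simplex in $\mathbb R^m$. Its homology is free and lies in degree $e-a$.

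It follows that $H_d(C^1)=0$ for $d\geq e$, and that $H_{e-1}(C^1)$ is free. Hence $H_d(C)\to E^2_{d,e}$ is bijective for $d>e$, and is injective with free cokernel for $d=e$.

The connecting maps of the sequence of local systems
\[0\to\textstyle\bigwedge^e\ZZ^m\to\bigwedge^e\Lambda\to\bigwedge^{e-1}\ZZ^m\to0\]
are given by cap product with the identity in $H^1(\TT,\ZZ^m)$, so they are $\pm N$. Since $N$ is injective on $H_{d,e-1}$ for $d\geq e$, we find $H_d(C)=H_{d,e}/NH_{d+1,e-1}$ in that range.

The map $\rho$ is filtered, and the spectral sequence of the product $\TT\times(S^1)^m$ degenerates at $E^2_{d,e}=H_{d,e}$. We have just shown that this surjects onto $E^2_{d,e}(Y)$ for $d>e$. Differentials that start on the diagonal have zero target. So the spectral sequence of $Y$ degenerates at $E^2$, and all the assertions follow.
\end{proof}

Let $\mu(m,d,i)$ be the multiplicity of $\Sym^{2i}V$ in $H_{2d}(E^m,\QQ)$, that is,
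\[\mu(m,d,i)=\binom m{d+i}\binom m{d-i}-\binom m{d+i+1}\binom m{d-i-1}.\]

\begin{corollary}\label{cor:Wilson}
The torsion subgroup of $A_d(Y)$ is $\bigoplus_{i\geq1}(\ZZ/i)^{\oplus\mu(m,d,i)}$, and $\varepsilon$ acts trivially on it.
\end{corollary}
\begin{proof}
The module $H$ is a direct sum of tensor powers of $V$. On $V^{\otimes2r}$, the map $N$ from weight $2$ to weight $0$ is the inclusion matrix of the $(r-1)$-subsets in the $r$-subsets of a set with $2r$ elements. By Wilson's theorem \cite{Wil}, it has a diagonal form over $\ZZ$ in which each $i=1,\dots,r$ occurs $\binom{2r}{r-i}-\binom{2r}{r-i-1}$ times. This number is the multiplicity of $\Sym^{2i}V$ in $V_\QQ^{\otimes2r}$. Now apply Lemma \ref{lem:toric}(1), and note that $\varepsilon$ acts trivially on $H_{2d}(E^m)$.
\end{proof}

\subsection{Pushing forward}
We work over $\CC$, and set $\Gamma=\SL_2(\ZZ)$.

\begin{proposition}\label{prop:survive}
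Let $z\in A_d(Y)$.
\begin{enumerate}
\item If $\iota_*z=0$ in $A_d(\W_n)$, then $24(z+\varepsilon z)=0$.
\item If $z$ is torsion, then $\iota_*z$ vanishes in $H^*(\W_n,\ZZ)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $j=n-d$. By localisation, the image of $z$ on $[Y/\varepsilon]$ is the boundary of a class in the higher Chow group $CH^j(\W_n^\circ,1)$. Its cycle class $a\in H^{2j-1}(\W_n^\circ,\ZZ)$ has Hodge type $(j,j)$, and cycle classes commute with boundary maps \cite{Bloch,Jannsen}. As usual, these statements pass to quotient stacks through the approximations of \cite{EG}.

Rationally, $H^{2j-1}(\W_n^\circ)$ is a sum of groups $H^1(\Gamma,\Sym^{2i}V_\QQ)(i+1-j)$. Such a group vanishes for $i=0$. For $i\geq1$ its weights are $2j-1$ and $2j+2i$, by Eichler--Shimura theory \cite{Zuc}. The weight $2j$ does not occur, so $a$ is torsion.

Since $-1\in\Gamma$, we have $H^0(\Gamma,H^{2j-1}(E^m,\ZZ))=0$. So the Leray spectral sequence sends $a$ to a torsion class in $H^1(\Gamma,H_{2d}(E^m,\ZZ))$, where we have used Poincar\'e duality on $E^m$. This class is a cocycle $g\mapsto(g-1)v$, where $v\in H_\QQ$ is $\Gamma$-invariant modulo $H$. Above a small circle around $q=0$, the Wang sequence shows that $a$ is dual to the class $\pm(T-1)v$ in a fibre. Taking boundaries, and changing the sign of $v$ if necessary, we get
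\[\cl(z+\varepsilon z)=\rho_*(T-1)v\quad\text{in }H_{2d}(Y,\ZZ).\]

We may change $v$ by an element of $H$. Do this so that its top weight $w$ is as small as possible. If $w>2$, the top component of $(T-1)v$ is $Nv_w$, and it lies in $NH$ by Lemma \ref{lem:toric}(2). As $N$ is injective in weight $w$, the vector $v_w$ is integral, which contradicts minimality. So $w\leq2$, and $z+\varepsilon z$ is the class of $Nv_2$.

Choose a multiple $M$ of $24$ with $Mv\in H$. The group $\Gamma$ surjects onto $\SL_2(\ZZ/M)$, so $\operatorname{diag}(t,t^{-1})$ fixes $v$ modulo $H$ for every unit $t$. Hence $(t^2-1)v_2$ is integral for all units $t$ modulo $M$. The numbers $t^2-1$ generate the ideal $(24)$ of $\ZZ/M$. So $24v_2$ is integral, and $24(z+\varepsilon z)=0$.

(2) By Lemma \ref{lem:toric}(1), we have $\cl(z)=\rho_*\xi$ for some $\xi\in H_{d,d}$ that has a non-zero multiple in $NH$. The class of $\iota_*z$ is the pushforward of $\xi$ from a smooth fibre. This pushforward factors through the quotient $Q$ of the coinvariants $H_\Gamma$ by the negative weights. In weight $2$, the maps $N$ and $T-1$ agree modulo negative weights, so $\xi$ is torsion in $Q$. It remains to show that $Q$ is torsion-free.

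A character of $Q$ is a $\Gamma$-invariant element of $H^\vee\otimes\QQ/\ZZ$ whose weights all lie on one side of zero. Applying the Weyl element shows that it has weight zero. Invariance under $T$ and its transpose then shows, weight by weight, that it is killed by all positive divided powers of the raising and lowering operators. So it is invariant under the group scheme $\SL_2$. By \cite{DCP}, such invariants modulo $M$ are reductions of integral invariants. The character group of $Q$ is therefore divisible, and $Q$ is torsion-free.
\end{proof}

\subsection{End of the computation}\label{sec:end torsion}
\begin{theorem}\label{thm:torsion}
Over a field of characteristic zero, for all $n$ and $j$,
\[
R^j(\W_n)[\tfrac16]_{\mathrm{tors}}\simeq\bigoplus_{i\geq1}\big(\ZZ[\tfrac16]/i\big)^{\oplus\mu(n-1,\,n-j,\,i)}.
\]
The torsion of $R^*(\oM_{1,n})[\frac16]$ is the direct sum of these groups according to \eqref{eq:Li}, and Theorem \ref{thm:B} holds.
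\end{theorem}
\begin{proof}
The case $n=1$ is clear. Any relation holds over a finitely generated field, which embeds in $\CC$. So Proposition \ref{prop:survive}(1) holds over our field. After inverting $6$, it shows that $\iota_*$ embeds $A_*(Y)^\varepsilon=A_*([Y/\varepsilon])$ in $R^*(\W_n)$. The image is the kernel of restriction to $\W_n^\circ$. By Corollary \ref{cor:Wilson}, it remains to see that the image of $R^*(\W_n)[\frac16]$ in $A^*(\W_n^\circ)[\frac16]$ is torsion-free.

In that ring $\lambda$ and the $\nu_\sigma$ vanish. By Lemma \ref{lem:Getzler}, so do all the pullbacks of $G$. For $h,i<n$, put $\theta_i=D_{in}$ and $\eta_{hi}=D_{hi}-\theta_h-\theta_i$. From \eqref{eq:diagonals} we get
\[\theta_1^2=\theta_1\eta_{12}=0,\qquad\eta_{12}^2=-2\theta_1\theta_2.\]
From $G$, for the markings $\{1,2,3,n\}$ and $\{1,2,3,4\}$, we get
\[\eta_{12}\eta_{13}=\theta_1\eta_{23},\qquad\eta_{12}\eta_{34}+\eta_{13}\eta_{24}+\eta_{14}\eta_{23}=0.\]
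The same holds for any other choice of indices. The image is thus spanned by the monomials in the $\theta_i$ and $\eta_{hi}$ in which no index is repeated and no two pairs $\{h,i\}$ cross. On a fibre, these restrict to the classical non-crossing basis of $H^*(E^m,\QQ)^{\SL_2}$. So they are linearly independent, and the image is free.

This proves the formula, and Proposition \ref{prop:FM} transfers it to $\oM_{1,n}$. The vanishing in cohomology is Proposition \ref{prop:survive}(2). We have $\mu(n-1,d,i)\neq0$ for some $d$ exactly when $2i\leq n-1$. So, for $\ell\geq5$, there is $\ell$-torsion exactly when $n\geq2\ell+1$.

Finally, fix $M$ and $r$. For large $n$, the module $H$ has at least $r$ summands $V^{\otimes96M}$, so $A_*(Y)$ contains $(\ZZ/48M)^r$. The kernel of $\iota_*$ on this subgroup is killed by $48$. Its image is therefore a finite abelian group that surjects onto $(\ZZ/M)^r$, and so it contains a copy of $(\ZZ/M)^r$.
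\end{proof}

\end{document}
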